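# Exponential delocalization of the initial state and the onset of thermalization in isolated quantum many-body systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quenches in which the initial state is an eigenstate of one many-body Hamiltonian and evolves under another. For fermions with two-body interactions, we prove that the Shannon entropy of every eigenstate, in any mean-field basis, is at least an absolute constant times the mean variance of the energy shell, measured in units of the coupling per mode. No assumption is made on chaos, degeneracies, or geometry. As a consequence, every eigenstate of a Heisenberg spin-1/2 chain at finite filling, integrable or chaotic, spreads over exponentially many eigenstates of the XX model. This delocalization does not ensure thermalization. In the thermodynamic limit, local observables differ from their thermal values by at most a multiple of $1/T$, where $T$ is the initial temperature. For three quenches to integrable chains we obtain the exact leading discrepancy, which rules out a finite threshold temperature for thermalization.

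## I. Introduction

Whether an isolated system thermalizes depends on how its initial state is distributed over the eigenstates of the Hamiltonian. Torres-Herrera and Santos [1] examined this for four quenches in chains of up to 18 spins. They found that the initial state delocalizes toward the center of the spectrum, while the observables approach thermal values. They left open how the delocalization scales with the size $L$, and whether thermalization sets in above some temperature.

Estimates of eigenstate delocalization have relied on numerics or on treating the components as random variables [2,3]. Rigorous bounds concern other initial states. States with short-range correlations have at least polynomially many components [4]. Exponential bounds are known for random initial states [5], and for product states under an entanglement hypothesis [6]. The energy distribution of a mean-field state was recently shown to be asymptotically Gaussian [7], but a Gaussian envelope can be produced by polynomially many components.

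As for the threshold, numerical studies of mixed initial states indicate that integrable systems do not thermalize at finite temperature [8,9].

Here we prove an inequality between delocalization and the width of the energy shell. To our knowledge, it gives the first extensive lower bound on the mean-field entropy of all eigenstates of a clean interacting chain. We also prove, for individual initial eigenstates, that the three integrable final systems of Ref. [1] have no finite threshold.

Sections II and III introduce the quantities of interest, and Sec. IV the model. Section V gives the results and their proofs. Section VI concludes.

## II. Thermalization after a quench

The initial state is an eigenstate of $H_I$, with components $C_\alpha$ in an eigenbasis of the final Hamiltonian $H_F$. Its delocalization is measured by the diagonal entropy and the inverse participation ratio,
$$
S=-\sum_\alpha|C_\alpha|^2\ln|C_\alpha|^2,\qquad \mathrm{IPR}=\Big(\sum_\alpha|C_\alpha|^4\Big)^{-1}.
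$$

We consider observables $O=L^{-1}\sum_i o_i$, where the $o_i$ are translates of a finite-range Hermitian operator that conserves the magnetization. The infinite-time average is denoted by $O_{\rm DE}$. It is compared with $O_{\rm th}$, the value in the infinite-chain Gibbs state of $H_F$ at the same energy and magnetization densities.

Two standard facts about finite-range, translation-invariant chains are used:

1. The free energy per site is analytic in the couplings, and its derivatives give the Gibbs averages [10].
2. The partition function at fixed particle number $\mathcal N$ equals $e^{-\mu\mathcal N+o(L)}$ times the grand-canonical one, with the fugacity $e^\mu$ chosen to match the density [11].

## III. Energy shell

Consider $L$ fermionic modes with Majorana operators $\gamma_1,\dots,\gamma_{2L}$, where $\{\gamma_a,\gamma_b\}=2\delta_{ab}$. Up to a constant, a Hamiltonian with two-body interactions has the form
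$$
H=\sum_{|A|=2,4}h_A\Gamma_A,\qquad g=\max_a\sum_{A\ni a}|h_A|. \tag{1}
$$
Here $\Gamma_A$ is the product of the $\gamma_a$ with $a\in A$, multiplied by a phase that makes it Hermitian. For short-range models in any dimension, $g$ is bounded independently of $L$.

A mean-field basis $\{|n\rangle\}$ is the occupation-number basis of any $L$ canonical fermionic modes that are linear in the $\gamma_a$. The orbitals may be extended. The energy shell of $|n\rangle$ has center and variance
$$
E_n=H_{nn},\qquad \sigma_n^2=\sum_{n'\ne n}|H_{nn'}|^2 .
$$

## IV. Model and quenches

We use the open chain of Ref. [1],
$$
H=\epsilon S_1^z+\sum_i h_{i,i+1}+\lambda\sum_i h_{i,i+2},\qquad
h_{ij}=S_i^xS_j^x+S_i^yS_j^y+\Delta S_i^zS_j^z, \tag{2}
$$
in the sector with $\nu L$ up spins, of dimension $\mathcal D$. The Jordan–Wigner transformation brings it to the form (1), with $g$ bounded. For the XX model, $\Delta=\lambda=0$, we take the Slater determinants as eigenbasis.

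The quenches of Ref. [1] have $\nu=1/3$ and $\epsilon=0.1$:

- (a) $\Delta=0\to3/2$ at $\lambda=0$.
- (b) $\Delta=3/2\to0$ at $\lambda=0$.
- (c) $\lambda=1\to0$ at $\Delta=1/2$.
- (d) $\lambda=0\to1$ at $\Delta=1/2$.

## V. Analytical results

### A. Structure of the initial state

**Result 1.** *There is an absolute constant $\kappa>0$ with the following property. Let $|\psi\rangle=\sum_nC_n|n\rangle$ be any normalized eigenstate of a Hamiltonian (1), expanded in any mean-field basis. Then*
$$
S\ \ge\ \frac{\kappa}{g^2}\sum_n|C_n|^2\sigma_n^2 . \tag{3}
$$
*Moreover, if $\mathcal A$ is a set of basis states with $\sigma_n\ge\sigma$, then for every integer $K\ge1$,*
$$
\sum_{n\in\mathcal A}|C_n|^2\le\frac1K+|\mathcal A|\,e^{-\kappa\sigma^2/(gK)^2}. \tag{4}
$$

The linear dependence on the variance in Eq. (3) is optimal. For $m$ uncoupled dimers with one hopping particle each, both sides are proportional to $m$ in the site basis.

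**Result 2.** *Fix $0<\nu<1$, $|\epsilon|\le1/4$, and $(\Delta,\lambda)\ne(0,0)$. There is $c>0$ such that the following hold for each fixed $K$ and all large $L$.*

*(i) Every eigenstate of (2) has $S\ge cL$ in the XX eigenbasis. No set of $e^{cL/K^2}$ or fewer XX eigenstates carries more than $2/K$ of its weight.*

*(ii) All but a fraction $4/K$ of the XX eigenstates have $S\ge cL/(2K^2)$ in any given eigenbasis of (2).*

Part (i) covers quench (b) at all energies, as well as the quench from the chaotic chain to the XX model. Part (ii) covers quench (a) in the middle of the spectrum.

Both results rest on the following estimate. There is an absolute constant $t_0>0$ such that, for all $n$ and $n'$,
$$
|\langle n'|e^{-iHt}|n\rangle|\ \le\ |\langle n|e^{-iHt}|n\rangle|\ \le\ e^{-\sigma_n^2t^2/4},\qquad g|t|\le t_0. \tag{5}
$$
In Secs. V B–V D we set $g=1$, and $C$ denotes absolute constants.

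### B. Transition amplitudes

We obtain the first inequality in Eq. (5) from the absence of complex zeros. The argument combines an induction of Dobrushin's type [12] with the idea behind Asano contractions [13]. Related zero-free results exist for sums of principal minors [14] and for Gutzwiller-projected states [15].

We twice use the following consequence of Vieta's formula. If a polynomial $\sum_{j=0}^ra_jx^j$ has no zero in $|x|\le\rho$, then
$$
|a_r|\le\rho^{-r}|a_0|. \tag{6}
$$

Choose quasiparticle operators $b_k$ that annihilate $|n\rangle$. Since $H$ conserves parity, we may assume that $|n'\rangle$ contains an even number of quasiparticles. Group them into disjoint pairs $(k,l)$, and let $\Pi=\sum b_kb_l$. For complex $|y|\le1$, define
$$
\Omega(B)=\langle n|e^{y\Pi}B|n\rangle=\langle n|e^{y\Pi}Be^{-y\Pi}|n\rangle .
$$
Conjugation by $e^{y\Pi}$ acts linearly on the fermions, so $\Omega$ obeys Wick's theorem.

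Write $\gamma(f)=\sum_af_a\gamma_a=\sum_k(u_kb_k+v_kb_k^\dagger)$, so that $\|u\|^2+\|v\|^2=2\|f\|^2$. The conjugation adds to $u$ a vector of norm at most $\|v\|$. Hence
$$
|\Omega(\gamma(f)\gamma(f'))|\le(\|u\|+\|v\|)\|v'\|\le2\sqrt2\,\|f\|\|f'\| .
$$
The antisymmetric part $M$ of the matrix $\Omega(\gamma_a\gamma_b)$ therefore has norm below 4.

Now take a product over disjoint pairs,
$$
P=\prod_{(a,b)}(1+x_{ab}\gamma_a\gamma_b),\qquad|x_{ab}|\le1/4 . \tag{7}
$$
Let $X$ be the antisymmetric matrix with entries $x_{ab}$ on these pairs, so $\|X\|\le 1/4$. Wick's theorem and the Pfaffian summation formula give
$$
\Omega(P)^2=\det(1-XM)\ne0. \tag{8}
$$

For a set $\Lambda$ of Majorana indices, let $H_\Lambda$ contain the terms of $H$ with $A\subset\Lambda$. Fix $|z|\le z_0=1/1400$, and put $\mathcal Z(\Lambda,P)=\Omega(e^{zH_\Lambda}P)$. We claim that, for every product (7) supported outside $\Lambda$, this quantity is nonzero and satisfies
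$$
|\mathcal Z(\Lambda,P)-\mathcal Z(\Lambda\setminus a,P)|\le\tfrac12|\mathcal Z(\Lambda\setminus a,P)|\qquad(a\in\Lambda). \tag{9}
$$

We use induction on $|\Lambda|$. The empty set is covered by Eq. (8). For the inductive step, expand the exponential and collect the connected group of factors that contains the index $a$. Even monomials on disjoint sets commute, so
$$
e^{zH_\Lambda}=e^{zH_{\Lambda\setminus a}}+\sum_{m\ge1}\frac{z^m}{m!}\sum_{A_1,\dots,A_m}h_{A_1}\Gamma_{A_1}\cdots h_{A_m}\Gamma_{A_m}\,e^{zH_{\Lambda\setminus Y}} .
$$
The inner sum runs over ordered tuples of subsets of $\Lambda$ whose overlap graph is connected and whose union $Y$ contains $a$. In particular, $|Y|\le3m+1$.

Up to a phase, $\Gamma_{A_1}\cdots\Gamma_{A_m}$ is a product of $r\le|Y|/2$ disjoint pairs $\gamma_b\gamma_{b'}$ in $Y$. Multiply $P$ by $\prod(1+x\gamma_b\gamma_{b'})$ over these pairs. By the induction hypothesis, the resulting polynomial $\mathcal Z(\Lambda\setminus Y,\cdot)$ has no zero in $|x|\le1/4$. Equation (6), followed by Eq. (9) for smaller sets, gives
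$$
|\Omega(\Gamma_{A_1}\cdots\Gamma_{A_m}e^{zH_{\Lambda\setminus Y}}P)|
\le2^{|Y|}|\mathcal Z(\Lambda\setminus Y,P)|
\le\tfrac12\,4^{|Y|}|\mathcal Z(\Lambda\setminus a,P)| .
$$

Each connected tuple has a spanning tree rooted at a set containing $a$, and there are $m^{m-1}$ rooted labeled trees. Summing $|h_A|$ gives at most 1 for the root and at most 4 for each other vertex. Thus
$$
\frac1{m!}\sum_{A_1,\dots,A_m}\prod_j|h_{A_j}|\le\frac{(4e)^m}4 .
$$
The relative difference in Eq. (9) is at most $\frac12\sum_{m\ge1}(256e|z|)^m\le\frac12$. This also shows that $\mathcal Z(\Lambda,P)\neq0$, and completes the induction.

Taking all indices and $P=1$, we find that $\langle n|e^{y\Pi}e^{zH}|n\rangle$ has no zero in $|y|\le1$. Its top coefficient in $y$ is $\pm\langle n'|e^{zH}|n\rangle$. Equation (6) now gives
$$
|\langle n'|e^{zH}|n\rangle|\le|\langle n|e^{zH}|n\rangle|\ne0,\qquad|z|\le z_0 . \tag{10}
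$$

### C. Survival amplitude

We next bound $F(z)=\langle n|e^{z(H-E_n)}|n\rangle$ in terms of $\sigma_n$ alone, with no dependence on $L$.

Write $\gamma_a=\xi_a+\xi_a^\dagger$ with $\xi_a=\sum_k\phi_{a,k}b_k$, and let $N=\sum_kb_k^\dagger b_k$. The anticommutation relations imply
$$
\|\phi_a\|=\|\xi_a\|=1,\qquad\sum_a|\phi_a\rangle\langle\phi_a|=2,\qquad\sum_a\xi_a^\dagger\xi_a=2N. \tag{11}
$$
Normal ordering gives $H-E_n=\sum_{p+q=2,4}H_{pq}$. Each $H_{pq}$ is a sum over index tuples $u$ of monomials with $p$ factors $\xi^\dagger$ and $q$ factors $\xi$. Contractions have modulus at most 1, so the coefficients obey $\sum_{u\ni a}|c_u|\le C$.

We show that, in every normalized state $\chi$,
$$
|\langle H_{pq}\rangle|\le C(\sigma_n^2+\langle N\rangle). \tag{12}
$$

If $p,q\ge1$, the expectation of a monomial is at most $\|\xi_a\chi\|\|\xi_b\chi\|$ in modulus, where $a$ and $b$ are its first and last indices. Equation (11) then gives the bound $C\langle N\rangle$.

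It remains to treat $B=H_{0q}$ and its adjoint. Apply Wick's theorem to $BB^\dagger$. The uncontracted term is $B^\dagger B$, and the fully contracted terms add up to $\|B^\dagger|n\rangle\|^2\le\sigma_n^2$. Each of the finitely many remaining patterns has $1\le r<q$ contractions. Up to a sign, its expectation is the scalar product of two vectors of the form
$$
V=\sum_uc_u\,\phi_{a_1}\otimes\dots\otimes\phi_{a_r}\otimes\Xi_u\chi .
$$
Here $a_1,\dots,a_r$ are the contracted indices of $u$, and $\Xi_u$ is the nonempty product of its uncontracted annihilators. Grouping the terms by $a_1$, and using Eq. (11) and the Cauchy–Schwarz inequality, we obtain
$$
\|V\|^2\le2\sum_a\Big(\sum_{u:a_1=a}|c_u|\,\|\Xi_u\chi\|\Big)^2\le C\sum_u|c_u|\,\|\Xi_u\chi\|^2\le C\langle N\rangle .
$$
Therefore $BB^\dagger\le B^\dagger B+\sigma_n^2+CN$.

Let $\omega_j$ be the squared norm of $B^\dagger$ on the sector $N=j$, with $\omega_j=0$ for $j<0$. We have $\omega_j\le\omega_{j-q}+\sigma_n^2+Cj$, and hence $\omega_j\le(j+1)\sigma_n^2+Cj^2$. If $\chi_j$ denotes the part of $\chi$ in that sector, then
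$$
|\langle B^\dagger\rangle|\le\sum_j\sqrt{\omega_j}\,\|\chi_j\|\|\chi_{j+q}\|\le\sigma_n\sqrt{\langle N\rangle}+C\langle N\rangle .
$$
This proves Eq. (12).

Consider now $\chi(s)=e^{(1-s/s_0)N}e^{\pm s(H-E_n)}|n\rangle$ for $0\le s\le s_0$. Conjugation by the first exponential multiplies each $H_{pq}$ by a number no larger than $e^4$. With averages taken in the normalized state $\chi(s)$,
$$
\frac{d}{ds}\ln\|\chi(s)\|\le-\frac{\langle N\rangle}{s_0}+C_1(\sigma_n^2+\langle N\rangle),
$$
where $C_1$ is absolute. The choice $s_0=1/C_1$ gives $F(\pm s)=\langle n|\chi(s)\rangle\le e^{\sigma_n^2}$.

Set $z_1=\min(z_0,s_0)$. By Eq. (10), $\ln F$ is analytic in $|z|\le z_1$. It vanishes at the origin, and its real part is at most $\sigma_n^2$ because $|F(z)|\le F(\mathrm{Re}\,z)$. Carathéodory's inequality bounds its $m$th Taylor coefficient by $2\sigma_n^2/z_1^m$. Consequently,
$$
\Big|\ln F(-it)+\tfrac12\sigma_n^2t^2\Big|\le4\sigma_n^2|t|^3/z_1^3,\qquad|t|\le z_1/2 .
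$$
Together with Eq. (10), this proves Eq. (5) with $t_0=z_1^3/16$.

### D. Entropy of the eigenstates

We apply the entropic uncertainty principle [16] to the propagator, following the approach of Anantharaman and Nonnenmacher to Laplace eigenfunctions [17].

Let $\mathcal U=e^{-iHt_0}$, and let $w$ be the diagonal matrix with entries $w_n=\sigma_n^2t_0^2/8$. Equation (5) at times $\pm t_0$ gives $|\mathcal U_{n'n}|\le e^{-w_n-w_{n'}}$. The matrix $e^{\zeta w}\mathcal Ue^{\zeta w}$ is thus unitary for $\mathrm{Re}\,\zeta=0$, and has entries of modulus at most 1 for $\mathrm{Re}\,\zeta=1$. Stein's interpolation theorem yields, in $\ell^p$ norms,
$$
\|e^{\theta w}\mathcal U\psi\|_{2/(1-\theta)}\le\|e^{-\theta w}\psi\|_{2/(1+\theta)},\qquad0\le\theta<1 .
$$
For an eigenstate, $\mathcal U\psi$ equals $\psi$ up to a phase. Both sides equal 1 at $\theta=0$, and comparing their derivatives there gives
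$$
\langle w\rangle-S/2\le-\langle w\rangle+S/2 .
$$
This is Eq. (3), with $\kappa=t_0^2/4$.

For Eq. (4) we use a Fejér kernel, as Brooks and Lindenstrauss did on graphs [18]. If $E$ is the energy of $\psi$, then
$$
|\psi\rangle\langle\psi|\le\frac1{K^2}\sum_{j,j'=1}^Ke^{-i(j-j')(H-E)t_0/K}.
$$
Compress both sides to the span of $\mathcal A$ and take norms. The left side gives the weight of $\mathcal A$. The terms with $j=j'$ give $1/K$. By Eq. (5), every other compressed exponential has norm at most $|\mathcal A|e^{-\kappa\sigma^2/K^2}$. This proves Result 1.

### E. Width of the shell in the spin chain

To obtain Result 2, we show that $\sigma_n^2$ is extensive for every XX eigenstate.

Number the sites by $x=L+1-i$. The XX orbitals are $\mathcal C_k\sin kx$, where $\mathcal C_k^2\ge1/L$ and $\sin k(L+1)=2\epsilon\sin kL$. Equivalently,
$$
k(L+1)+\arg(1-2\epsilon e^{-ik})=\pi m,\qquad m=1,\dots,L .
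$$
The argument has modulus at most $\pi/6$.

By the Slater–Condon rule, the matrix element between determinants that differ in two orbitals is a matrix element of the two-body part of $H$. On two particles, this part is
$$
\sum_x\Big[\Delta|x,x{+}1\rangle\langle x,x{+}1|+\lambda\Delta|x,x{+}2\rangle\langle x,x{+}2|+\lambda\big(|x,x{+}1\rangle\langle x{+}1,x{+}2|+\mathrm{H.c.}\big)\Big].
$$
Put $p=k_1-k_2$ and $a=(k_1+k_2)/2$. At separation $r$ and midpoint $y$, the pair $(k_1,k_2)$ has wave function
$$
\mathcal C_{k_1}\mathcal C_{k_2}\big[\sin(py)\sin(ar)-\sin(2ay)\sin(pr/2)\big].
$$

Take a second pair with $m_3-m_4=m_1-m_2$, and let $a'=(k_3+k_4)/2$. Then $k_3-k_4=p+\theta/(L+1)$ with $|\theta|\le2\pi/3$. Summing over $y$, the matrix element between the two pairs is
$$
\prod_{j=1}^4\mathcal C_{k_j}\Big[\frac L2\,\frac{\sin\theta}{\theta}\,W+O(1)\Big],\qquad
W=\sin a\sin a'\,(\Delta+2\lambda\cos p+4\lambda\Delta\cos a\cos a'). \tag{13}
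$$
The remainder consists of boundary terms and geometric sums. It is uniformly bounded as long as $2p$, $p\pm2a$, $p\pm2a'$, and $2a\pm2a'$ stay a fixed distance $\eta$ from $2\pi\mathbb Z$.

We now count the quadruples with $m_1,m_2$ occupied, $m_3,m_4$ empty, and $m_1+m_4=m_2+m_3$. There are $\nu(1-\nu)L^2$ occupied–empty pairs, and their sums take fewer than $2L$ values. By Cauchy–Schwarz, there are at least $\nu^2(1-\nu)^2L^3/2$ such quadruples, whatever the occupation pattern.

The variables $(p,a,a')$ are linear coordinates on the hyperplane $k_1-k_2=k_3-k_4$, and $W$ is a nonzero trigonometric polynomial in them. The region where $|W|<\eta$, or where one of the distance conditions fails, therefore has vanishing volume as $\eta\to0$. For a small fixed $\eta$ and large $L$, it contains at most $\nu^2(1-\nu)^2L^3/4$ quadruples.

Each remaining quadruple has a matrix element of modulus at least a constant times $1/L$, and each final determinant is counted at most four times. Hence $\kappa\sigma_n^2/g^2\ge2cL$ for some $c>0$, uniformly in $n$. Part (i) follows from Eqs. (3) and (4).

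For part (ii), the squared overlaps between the two bases form a doubly stochastic matrix. Call an entry large if it is at least $e^{-cL/K^2}$. By part (i), the large entries of each eigenstate of (2) sum to at most $2/K$. By Markov's inequality, at most a fraction $4/K$ of the XX states have more than half their weight in large entries. All the others have $S\ge cL/(2K^2)$.

### F. Local observables

We now draw the initial state from an eigenbasis of $H_I$ with probabilities $p_j\propto e^{-\beta E_j}$, where $\beta=1/T$.

**Result 3.** *Consider the quenches of Sec. IV. For sufficiently small $|\beta|$ and any $\eta>0$, the following hold except with probability exponentially small in $L$.*

*(i) In all four quenches, each observable satisfies $|O_{\rm DE}-O_{\rm th}|\le C_O|\beta|+\eta$.*

*(ii) In quenches (a)–(c), there is an observable of range at most four for which $O_{\rm DE}-O_{\rm th}$ lies within $\eta$ of*
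$$
\text{(a)}\ -\frac\beta3+O(\beta^2),\qquad
\text{(b)}\ \frac{\beta^4}{864}+O(\beta^5),\qquad
\text{(c)}\ \frac{26\beta}{81}+O(\beta^2). \tag{14}
$$

The concentration estimates follow the large-deviation method of Ref. [19]. Time averaging cannot increase $\mathrm{Tr}\,e^{sLO}$, since this trace is convex in $O$. The Cauchy–Schwarz and Peierls inequalities, with the facts in Sec. II, give for small $s$
$$
\sum_jp_je^{sLO_{\rm DE}(j)}\le\Big(\sum_jp_j^2\Big)^{1/2}\big(\mathrm{Tr}\,e^{2sLO}\big)^{1/2}\le e^{L[sO_\infty+C(\beta^2+s^2)]+o(L)} .
$$
Here $O_\infty$ is the infinite-temperature value, and $C$ depends on $O$ and $H_I$. Markov's inequality with $s=\pm(|\beta|+\eta)$ shows that $|O_{\rm DE}-O_\infty|>3C(|\beta|+\eta)$ has exponentially small probability. Since $O_{\rm th}-O_\infty=O(\beta)$, part (i) follows after rescaling $\eta$.

Peierls' inequality also gives
$$
\sum_je^{-\beta E_j+sL\langle j|O|j\rangle}\le\mathrm{Tr}\,e^{-\beta H_I+sLO}.
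$$
Thus $\langle j|O|j\rangle$ concentrates exponentially on the Gibbs value for $H_I$. If $LO$ is conserved by $H_F$ up to bounded boundary terms, so does $O_{\rm DE}$. For part (ii) it is therefore enough to compare two Gibbs averages.

*Quenches (a) and (c).* Define $Z_i=2S_i^z$, $f_{ij}=4(S_i^xS_j^x+S_i^yS_j^y)$, and $\tilde f_{ij}=4(S_i^xS_j^y-S_i^yS_j^x)$. Up to a multiple of the energy, the four-site XXZ charge $Q$ has density
$$
Z_1Z_2f_{03}-\Delta\big(Z_1Z_3f_{02}+Z_0Z_2f_{13}+\tilde f_{01}\tilde f_{23}+f_{02}+Z_0Z_2\big)+\Delta^2Z_0Z_3f_{12}+(\Delta^2-1)f_{01}.
$$
In the open chain with a boundary field, it is conserved after the addition of local boundary terms [20]. We take $O=Q/L$.

Let $(\cdot,\cdot)$ be the covariance per site at infinite temperature, with the magnetization projected out. In this product state, $\langle Z_i\rangle=m=-1/3$. The operators
$$
T_r=\sum_if_{i,i+r},\qquad V_r=\sum_i(Z_i-m)(Z_{i+r}-m)
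$$
are mutually orthogonal, with $(T_r,T_r)=16/9$ and $(V_r,V_r)=64/81$. The bulk Hamiltonian is $[T_1+\Delta V_1+\lambda(T_2+\Delta V_2)]/4$. The projection of $Q$ on these four operators is
$$
[\Delta^2(1+m^2)-1]\,T_1-\Delta(1+2m^2)\,T_2-\Delta V_2 .
$$

Matching the energies gives the final inverse temperature $\zeta\beta+O(\beta^2)$, where $\zeta=(H_I,H_F)/(H_F,H_F)$. The discrepancy is therefore
$$
-\beta\,(Q,H_I-\zeta H_F)+O(\beta^2).
$$
In (a), $\zeta=1/2$ and $(Q,H_I)=(Q,H_F)=2/3$. In (c), $\zeta=1$ and $(Q,H_I-H_F)=-26/81$. These give the values in Eq. (14).

*Quench (b).* Take $o_i=(c_i^\dagger c_{i+2}+\mathrm{H.c.})/2$. Its sum is conserved up to boundary terms, because the square of the single-particle XX Hamiltonian is conserved.

Put $G_r=\langle c_0^\dagger c_r\rangle$, $\tau=\beta/2$, $U=\beta\Delta$, $v=\nu(1-\nu)$, and $\delta_i=c_i^\dagger c_i-\nu$. We expand the initial Gibbs state in the hopping $\tau$. At $\tau=0$, its weight relative to the product state is $\exp(-U\sum\delta_i\delta_{i+1}+\mu'\sum\delta_i)$. Fixing the density requires $\mu'=-U^2v(1-2\nu)+O(U^3)$. The Dyson expansion gives
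$$
G_1=-\tau vR_1+O(\tau^3),\qquad
G_2=\tfrac12\tau^2v\big[(1-\nu)R_2(\nu)-\nu R_2(1-\nu)\big]+O(\tau^4).
$$
Here $R_r$ is the relative weight of one particle crossing a block of $r+1$ sites. The second term of $G_2$ describes a hole crossing it.

Summing over the sites outside the block, we find
$$
R_r=\Big\langle\exp\Big[-Ub+\mu'\big(1-(r+1)\nu\big)+\tfrac12U^2v(d_-^2+d_+^2)-\tfrac12(r+2)U^2v^2\Big]\Big\rangle+O(U^3).
$$
The average is over the fractions $u_0,\dots,u_r$ of imaginary time spent on each site, which are uniform on the simplex. The time-averaged end densities are $d_-=u_0-\nu$ and $d_+=u_r-\nu$. The time-averaged internal bond sum is $b=-v$ for $r=1$, and $b=\nu-2v-\nu u_1$ for $r=2$. Through order $U^2$,
$$
\ln R_1=Uv+U^2v\Big(\frac{3v}2-\frac23\Big),\qquad
\frac{R_2}{R_1^2}=1-\frac{2\nu U}3+U^2\Big(\frac{\nu^2}4+\frac v2-\frac{2v\nu}3\Big).
$$
It follows that
$$
G_2=\frac{1-2\nu}{2v}\,G_1^2\Big[1+\frac{vU^2}4+O(U^3)\Big]+O(\tau^4).
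$$

The final thermal state has the same $G_1$, which is its energy density, but has $U=0$. The difference in $G_2$ is analytic, is even in $\tau$, and vanishes at $U=0$. It therefore equals
$$
\tfrac18\tau^2U^2v^2(1-2\nu)+O(\tau^2U^3)+O(\tau^4U).
$$
For $\nu=1/3$ and $\Delta=3/2$, this is $\beta^4/864+O(\beta^5)$. Result 3 is proved.

### G. Discussion

Equation (3) turns the connectivity of the Hamiltonian matrix, which is known without diagonalization, into a bound on every eigenstate. It includes ground states, atypical excited states, and arbitrary vectors in degenerate eigenspaces.

The entropy cannot be replaced by $\ln\mathrm{IPR}$ in this inequality. The interaction $\sum_ic_i^\dagger c_ic_{i+1}^\dagger c_{i+1}$ alone has at most $L$ distinct eigenvalues. Any XX state therefore has weight at least $1/L$ in one of its eigenspaces. The normalized projection is an eigenstate with $\mathrm{IPR}\le L^2$, although Sec. V E shows that its entropy is extensive. The scalings of the two measures are thus not equivalent in general.

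Result 3 confirms the trend observed in Ref. [1] and shows that, in quenches (a)–(c), a discrepancy persists at every sufficiently high finite temperature. This agrees with the numerical conclusions of Refs. [8,9]. Quench (b) appeared least favorable in small systems, but its discrepancy in Eq. (14) starts only at order $T^{-4}$.

Several questions remain open. The constant $\kappa$ from our proof is very small, and we prove neither $S\simeq\ln\mathcal D$ nor $\mathrm{IPR}\propto\mathcal D$. Result 2 requires one of the two Hamiltonians to be quadratic. It does not address expansions in nonorthogonal Gaussian states, such as those proposed in Ref. [21]. Result 3 concerns typical eigenstates, and it leaves thermalization in quench (d) at finite temperature undecided.

## VI. Conclusions

For fermions with two-body interactions, the variance of the energy shell bounds from below the entropy of every eigenstate in every mean-field basis. In the Heisenberg chain at finite filling, any nonzero interaction therefore spreads all eigenstates over exponentially many XX states.

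Exponential delocalization is nevertheless insufficient for thermalization. In all four quenches, local observables approach their thermal values at least as fast as $1/T$. In the three that end in an integrable chain, there is no finite temperature above which thermalization holds.
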